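# Real structures on hyperkähler manifolds of Kummer and O'Grady type are never maximal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Smith inequality is strict for every real structure on a hyperkähler manifold of generalized Kummer type of dimension at least 4, or of either O'Grady type. These were the remaining known deformation types.

Let $X$ be a compact irreducible hyperkähler manifold and $\sigma$ a real structure on $X$, that is, an antiholomorphic involution. Write $b(Y)=\dim H^*(Y,\mathbb F_2)$. Smith theory gives ([DK])
$$b(X^\sigma)\le b(X)-2\,\operatorname{rk}\big(\sigma^*-1\mid H^*(X,\mathbb F_2)\big).\tag{1}$$
The involution is called *maximal* if $b(X^\sigma)=b(X)$.

Maximal real K3 surfaces exist. The question whether there are maximal real hyperkähler manifolds of higher dimension arises from the work of Fu [F] and of Kharlamov and Răsdeaconu [KR]. The known deformation types are $K3^{[n]}$, $\mathrm{Kum}_n$, OG6 and OG10. Billi, Fu, Grossi and Kharlamov [BFGK] proved that no manifold of type $K3^{[n]}$, $n\ge2$, has a maximal real structure. We treat the other three types.

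Write $H^j(X)$ for integral cohomology modulo torsion. Put $k=4$ for the type $\mathrm{Kum}_n$, and $k=6$ for OG6 and OG10.

**Theorem 1.** *Let $X$ be of type $\mathrm{Kum}_n$ with $n\ge2$, OG6 or OG10. Let $\sigma$ be a real structure or an antisymplectic holomorphic involution of $X$. Then $\sigma$ acts nontrivially on $(H^2(X)\oplus H^k(X))\otimes\mathbb F_2$.*

**Corollary 2.** *A hyperkähler manifold of known deformation type with a maximal real structure is a K3 surface.*

**Proof of Corollary 2.** The space in Theorem 1 is a subquotient of $H^*(X,\mathbb F_2)$, so (1) excludes these three types. The type $K3^{[n]}$, $n\ge2$, is excluded by [BFGK]. $\Box$

Remark 11 describes what remains open.

The proof of Theorem 1 does not describe any real locus. The monodromy operators that are trivial modulo 2 form a normal subgroup. If this subgroup contains $\sigma^*$, it contains a commutator which can be realized by translation along twice a section of an elliptic surface. We then find an intersection number of algebraic cycles whose parity is changed by this translation.

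Let $U$ be the hyperbolic plane, and take $E_8$ and $A_2$ negative definite. The Beauville–Bogomolov lattice $\Lambda=H^2(X)$ of the three types is respectively ([B], [R])
$$U^3\oplus\langle-2n-2\rangle,\qquad U^3\oplus\langle-2\rangle^2,\qquad U^3\oplus E_8^2\oplus A_2 .$$
Let $\mathrm{Mon}(X)$ be the group of monodromy operators on the full cohomology of $X$. It contains the operators induced by automorphisms. Its image $\mathrm{Mon}^2$ in $O(\Lambda)$ is known:

- For OG6 and OG10 it is the group $O^+(\Lambda)$ of isometries preserving the orientation of positive 3-spaces ([MR], [On]).
- For $\mathrm{Kum}_n$ it consists of the $g\in O^+(\Lambda)$ which act on $\Lambda^\vee/\Lambda$ as multiplication by $\det g$ ([Ma], [Mo]).

For $e$ isotropic and $u\perp e$ in an even lattice, the Eichler transvection is
$$t(e,u)(x)=x-(u\cdot x)e+(e\cdot x)u-\tfrac12u^2(e\cdot x)e .$$
It depends only on $e$ and on $u$ modulo $e$. For every isometry $h$ we have
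$$t(e,u)\,t(e,u')=t(e,u+u'),\qquad h\,t(e,u)\,h^{-1}=t(he,hu).\tag{2}$$
Transvections of $\Lambda$ lie in $O^+(\Lambda)$, have determinant 1 and act trivially on $\Lambda^\vee/\Lambda$. They therefore belong to $\mathrm{Mon}^2$.

Let $f,o$ be a basis of $U$ with $f^2=o^2=0$ and $f\cdot o=1$. Let $L$ be the lattice with basis $a,b$, where $a^2=b^2=-18$ and $a\cdot b=-1$.

**Lemma 3.** *There are an abelian surface and a projective K3 surface, each denoted $S$, with $\mathrm{NS}(S)=U\oplus L$, carrying an automorphism $\phi$, an ample class $H$ and smooth irreducible curves $C,C'$ such that:*

*(a) $\phi_*=t(f,2a)$ on $H^2(S)$;*

*(b) if $\xi\in\mathrm{NS}(S)$ and $-16\le\xi^2<0$, then $\xi\cdot H$ and $\xi\cdot\phi_*H$ are nonzero and have the same sign;*

*(c) $C'$ is transverse to $C$ and to $\phi C$, and $\phi C\cdot C'-C\cdot C'\equiv2\pmod4$.*

**Proof.** For the abelian surface, let $\omega=(1+\sqrt{-323})/2$ and
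$$S=E\times E',\qquad E=\mathbb C/(\mathbb Z+\mathbb Z\omega),\qquad E'=\mathbb C/(9\mathbb Z+\mathbb Z\omega).$$
The group $\mathrm{Hom}(E,E')$ has basis $a=9$, $b=\omega$, and $\deg(ra+sb)=9r^2+rs+9s^2$. Hence $\mathrm{NS}(S)=U\oplus L$ with $f=[0\times E']$ and $o=[E\times0]$. The graph of a homomorphism $z$ has class $o+z+\deg(z)f$. Put
$$\phi(x,y)=(x,\,y+2a(x)),\qquad C=E\times0,\qquad C'=\text{graph of }b .$$
The map $\phi$ fixes $f$ and the holomorphic 2-form, and sends the graph of $z$ to that of $z+2a$. This gives (a). Part (c) follows from
$$C\cdot C'=\deg b=9,\qquad \phi C\cdot C'=\deg(2a-b)=43.\tag{3}$$

A K3 surface with $\mathrm{NS}(S)=U\oplus L$ exists by surjectivity of the period map. Changing this identification by a sign and an element of the Weyl group, we may take $f$ nef.

On either surface, take $H_0$ ample and $H=H_0+Nf$ with $N>8\,H_0\cdot f$. Let $\xi$ be as in (b). Nonzero vectors of $L$ have square at most $-18$, so $\xi\cdot f\ne0$. If $\xi$ were orthogonal to $h=H_0+sf$ for some real $s\ge N$, the Hodge index theorem would give
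$$-\xi^2\ \ge\ \frac{(\xi\cdot f)^2\,h^2}{(h\cdot f)^2}\ \ge\ \frac{2N}{H_0\cdot f}\ >\ 16 .$$
Thus $\xi\cdot H$ has the sign of $\xi\cdot f$. Applying this to $t(f,2a)^{-1}\xi$ shows that $\xi\cdot t(f,2a)H$ has the same sign. This is (b).

In particular, on the K3 surface the Hodge isometry $t(f,2a)$ sends $H$ to an ample class. By the Torelli theorem it is induced by an automorphism $\phi$. Finally,
$$(\phi_*x-x)\cdot y\equiv2\big((f\cdot x)(a\cdot y)-(a\cdot x)(f\cdot y)\big)\pmod 4 .$$
So (c) holds for general $C\in|o+2mH|$ and $C'\in|b+2mH|$ with $m$ large. $\Box$

These surfaces give a model $X_0$ of each deformation type.

For $\mathrm{Kum}_n$, take $S$ abelian and let $X_0\subset S^{[n+1]}$ be the fibre over $0$ of the sum map.

For the O'Grady types, consider the moduli space of $H$-semistable sheaves on $S$ with Mukai vector $v=(2,0,-2)$. For OG10, $S$ is the K3 surface and $M$ is this moduli space. For OG6, $S$ is abelian and $M$ is the locus where the determinant is trivial and $c_2$ has sum zero. By Lemma 3(b), $H$ and $\phi_*H$ are $v$-generic and lie in the same chamber, so $\phi$ acts on $M$.

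The singular locus $\Sigma\subset M$ is the strictly semistable locus. In the two cases it is
$$\{I_Z\oplus I_{Z'}\}=\mathrm{Sym}^2S^{[2]},\qquad \{(I_x\otimes\alpha)\oplus(I_{-x}\otimes\alpha^{-1})\}=(S\times\hat S)/\pm1 .$$
Let $\rho:X_0\to M$ be the blow-up of the reduced scheme $\Sigma$. Then $X_0$ is hyperkähler of type OG10, respectively OG6 ([OG1], [OG2], [LS], [PR]). Over the smooth locus $\Sigma^\circ$ of $\Sigma$, the map $\rho$ is a smooth $\mathbb P^1$-fibration. For OG6, its fibre $G_p$ over each of the 256 points $p\in(S\times\hat S)[2]$ is a smooth quadric threefold ([MRS]).

In all three cases $\phi$ induces an automorphism of $X_0$, again denoted $\phi$. There is a natural isometric embedding $H^2(S)\subset H^2(X_0)$ ([B], [PR]). Over $\mathbb Q$, its complement is spanned by the exceptional divisor and, for the O'Grady types, by the class $(1,0,1)\in v^\perp$. These classes are fixed by $\phi$. Hence
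$$\phi_*=t(f,2a)\quad\text{on }H^2(X_0).\tag{4}$$

Let $\mathrm{Aut}_0(X_0)$ be the group of automorphisms acting trivially on $H^2$. By [BNS] and [MW], it is:

- $S[n+1]\rtimes\{\pm1\}$ for $\mathrm{Kum}_n$;
- $(S\times\hat S)[2]$, acting by translation and tensor product, for OG6;
- trivial for OG10.

The next two propositions together imply Theorem 1.

**Proposition 4.** *If $(X,\sigma)$ is a counterexample to Theorem 1, and $X_0$ is the model of the same type, then $\tau\phi$ acts trivially on $H^k(X_0)\otimes\mathbb F_2$ for some $\tau\in\mathrm{Aut}_0(X_0)$.*

**Proposition 5.** *There are classes $P\in H^k(X_0)$ and $W\in H_k(X_0,\mathbb Z)$ such that $P\cdot(\tau\phi)_*W-P\cdot W$ is odd for every $\tau\in\mathrm{Aut}_0(X_0)$.*

Proposition 4 needs two lemmas.

**Lemma 6.** *Let $g\in\mathrm{Mon}^2$ be an involution congruent to the identity modulo 2. Suppose that its eigenlattices $\Lambda_+$ and $\Lambda_-$ have positive index 1 and 2. Then each of them contains a copy of $U$.*

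**Proof.** The vectors $(x\pm gx)/2$ are integral, so $\Lambda=\Lambda_+\oplus\Lambda_-$. The discriminant form of $\Lambda$ splits accordingly.

For $\mathrm{Kum}_n$ we claim that one summand is unimodular. Put $\chi=\det g$. Since $\Lambda$ has rank 7, the eigenlattice $\Lambda_{-\chi}$ has even rank. On its discriminant group $g$ acts both as $\chi$ and as $-\chi$. This cyclic group therefore has order at most 2. The form on $\Lambda_{-\chi}\otimes\mathbb F_2$ is alternating, so its radical has even dimension. The order is therefore 1, as claimed.

In every case, then, each summand has the discriminant form of a lattice $R$ from the list
$$0,\quad\langle-2n-2\rangle,\quad\langle-2\rangle,\quad\langle-2\rangle^2,\quad A_2 .$$
Let $p\in\{1,2\}$ be its positive index. By Milgram's formula its negative index is $p+\operatorname{rk}R+8j$, and $j\ge0$ because $p+\operatorname{rk}R<8$.

An even indefinite lattice is determined by its signature and discriminant form when its rank exceeds the minimal number of generators of its discriminant group by at least 2 ([N], Cor. 1.13.3). Hence the summand is $U^p\oplus E_8^j\oplus R$. $\Box$

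The second lemma is a standard consequence of the global Torelli theorem. We include the argument because we need it on the full cohomology.

**Lemma 7.** *An element of $\mathrm{Mon}(X_0)$ acting trivially on $H^2$ is induced by an element of $\mathrm{Aut}_0(X_0)$.*

**Proof.** Let $\mathfrak M$ be the connected component of the moduli space of marked manifolds containing $X_0$, with a chosen marking. To a marked manifold $Y$, attach the set of isomorphisms $H^*(X_0)\to H^*(Y)$ modulo $\mathrm{Aut}_0(Y)$. The group $\mathrm{Aut}_0$ is locally constant in families ([HT], Thm. 2.1), so these sets form a locally constant sheaf $\mathcal L$ on $\mathfrak M$. An operator as in the statement comes from a loop in $\mathfrak M$. It suffices to show that $\mathcal L$ is constant.

The period map $\mathfrak M\to\Omega$ is a surjective local homeomorphism. Its fibres are single points outside a countable union of hypersurfaces ([V], [H]). Two sections over a ball in $\Omega$ therefore agree on a dense connected open subset. This identifies the two pullbacks of $\mathcal L$ over the whole ball, since both are constant. The cocycle condition can be checked at a very general point, so $\mathcal L$ descends to $\Omega$. Finally, $\Omega$ is homotopy equivalent to the 2-sphere and is thus simply connected. $\Box$

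**Proof of Proposition 4.** We first reduce to the holomorphic case. If $\sigma$ is a real structure, choose an anti-invariant Kähler class. Its Ricci-flat metric is $\sigma$-invariant by uniqueness. After rotating the holomorphic symplectic form by a phase, $\sigma$ acts on the three Kähler forms $(\omega_I,\omega_J,\omega_K)$ with signs $(-,+,-)$. Thus $\sigma$ is holomorphic and antisymplectic for $J$, and $(X,J)$ has the same deformation type.

So $\sigma^*$ is a monodromy operator whose eigenlattices in $H^2$ have positive index 1 and 2. Transport it to $X_0$. It lies in the normal subgroup $\Gamma\subset\mathrm{Mon}(X_0)$ of operators trivial on $(H^2\oplus H^k)\otimes\mathbb F_2$. Let $g$ be its action on $H^2$, and let $\Gamma^2$ be the image of $\Gamma$ in $\mathrm{Mon}^2$.

By Lemma 6 there are hyperbolic planes $U_\pm\subset\Lambda_\pm$. Choose primitive vectors $e\in U_+$ and $u\in U_-$ with $e^2=0$ and $u^2=-18$. By (2),
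$$t(e,2u)=t(e,u)\,g\,t(e,u)^{-1}g^{-1}\in\Gamma^2 .$$

We use Eichler's criterion ([GHS], Prop. 3.3): in an even lattice containing $U^2$, two vectors of divisibility 1 and equal square are related by a product of transvections. Apply it first in $\Lambda$ to send $e$ to $f$. The images of $u$ and $a$ in $f^\perp/f\cong\langle f,o\rangle^\perp$ then both have square $-18$ and divisibility 1. For $a$, this holds because it is primitive in the unimodular lattice $\langle f,o\rangle^\perp\cap H^2(S)$. That lattice contains $U^2$, so a second application sends $u$ to $a$ modulo $f$, keeping $f$ fixed.

Hence $t(f,2a)\in\Gamma^2$. By (4), some element of $\Gamma$ agrees with $\phi_*$ on $H^2$. By Lemma 7 it equals $(\tau\phi)_*$ for some $\tau\in\mathrm{Aut}_0(X_0)$. $\Box$

**Proof of Proposition 5 for $\mathrm{Kum}_n$.** Let $\mathcal P\subset S^{[n+1]}$ be the closure of the locus of reduced subschemes with at least two points on $C'$. It has codimension 2, and each of its members meets $C'$ in length at least 2. Let $P$ be the restriction of $[\mathcal P]$ to $X_0$. Translations act trivially on $H^*(S^{[n+1]})$, and $-1$ preserves $\mathcal P$. So $P$ is invariant under $\mathrm{Aut}_0(X_0)$.

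Choose a general line bundle $\mathcal N$ of degree 3 on the elliptic curve $C$, and a general set $Z_0$ of $n-2$ points of $S$. The plane
$$\{Z\sqcup Z_0\ :\ Z\in|\mathcal N|\}\subset S^{[n+1]}$$
lies in a fibre of the sum map. Translate it into $X_0$, and let $W$ be its class there.

We compute $P\cdot W$ before translating. A member $Z\sqcup Z_0$ lies in $\mathcal P$ exactly when $Z$ contains two distinct points of $C\cap C'$. Each such pair determines $Z$, and the third point of $Z$ is off $C'$ because $\mathcal N$ is general. The first two points are local coordinates on the plane, so the intersection is transverse. The same applies to $\phi C$. Thus
$$P\cdot W=\binom{C\cdot C'}2,\qquad P\cdot\phi_*W=\binom{\phi C\cdot C'}2 .\tag{5}$$
These numbers have different parities by Lemma 3(c). $\Box$

For the O'Grady types, $P$ will come from a family of sheaves that are not locally free. We define a projective variety $\bar B$ and a smooth open subset $B$. To each point of $B$ we attach a bundle $\mathcal E$ and a finite set $R\subset S$.

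- **OG10.** Let $\bar B=\mathrm{Sym}^2C'\times\mathrm{Sym}^2S$. The point $(x_1+x_2,\,x_3+x_4)$ lies in $B$ if the $x_i$ are distinct and $x_3,x_4\notin C'$. Put $\mathcal E=\mathcal O_S^2$ and $R=\{x_1,\dots,x_4\}$.
- **OG6.** Write $\hat S=\hat E\times\hat E'$ and let $\bar B=(C'/\pm1)\times(\hat E'/\pm1)$. The class of $(x,\alpha)$ lies in $B$ if $2x\ne0$ and $\alpha^2\not\cong\mathcal O_S$. Put $\mathcal E=\alpha\oplus\alpha^{-1}$ and $R=\{x,-x\}$.

Choose a one-dimensional quotient of $\mathcal E_y$ for each $y\in R$, and put
$$\mathcal F=\ker\Big(\mathcal E\to\bigoplus_{y\in R}\mathbb C_y\Big).$$
Semistability of $\mathcal F$ is tested on its intersections with the rank one direct summands of $\mathcal E$. It is therefore equivalent to GIT semistability of the chosen quotients.

For OG10 the GIT quotient is $(\mathbb P^1)^4/\!/SL_2=\mathbb P^1$. It has three strictly semistable points, corresponding to the splittings of $R$ into two pairs. For OG6 it is $(\mathbb P^1)^2/\!/\mathbb G_m=\mathbb P^1$. It has two strictly semistable points, mapping to the classes of $(x,\alpha)$ and $(x,\alpha^{-1})$ in $\Sigma$.

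We obtain a smooth $\mathbb P^1$-fibration $Q\to B$ and a morphism $Q\to M$. The strictly semistable points form a divisor $D\subset Q$, étale over $B$ and mapping into $\Sigma^\circ$.

**Lemma 8.** *The scheme-theoretic inverse image of $\Sigma$ in $Q$ is the reduced divisor $D$.*

Consequently $Q\to M$ lifts to $X_0$. Choose a smooth projective compactification $\bar Q$ on which the maps to $X_0$ and $\bar B$ extend. Since $Q\to B$ is proper, $Q$ is the full inverse image of $B$. The dimension of $\bar Q$ is 7 for OG10 and 3 for OG6. In both cases the direct image of $[\bar Q]$ is a class $P\in H^6(X_0)$.

**Lemma 9.** *Let $q\in\bar Q$ map into $\Sigma$.*

*(a) For OG10, suppose that $q$ lies over $(x_1+x_2,\,x_3+x_4)$ and maps to $I_Z\oplus I_{Z'}$. Then $\sum x_i=[Z]+[Z']$, and $\operatorname{length}(Z\cap C')+\operatorname{length}(Z'\cap C')\ge2$.*

*(b) For OG6, suppose that $q$ lies over $(x,\alpha)$ and maps to the class of $(y,\beta)$. Then $y=\pm x$ and $\beta=\alpha^{\pm1}$.*

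We postpone the proofs of these lemmas.

Let $V\to\Sigma^\circ$ be a morphism from a smooth projective surface. The $\mathbb P^1$-fibration $X_0\times_MV$ defines a class $W_V\in H_6(X_0,\mathbb Z)$. Its fibre product with $\bar Q$ over $X_0$ is $\bar Q\times_MV$. Suppose that the images of $V$ and $\bar Q\setminus Q$ in $M$ are disjoint, and that $V$ is transverse to $D\to\Sigma^\circ$. By Lemma 8 this fibre product is then the finite reduced scheme $D\times_{\Sigma^\circ}V$. Therefore
$$P\cdot W_V=\#\,(D\times_{\Sigma^\circ}V).\tag{6}$$

**Proof of Proposition 5 for OG10.** Here $\tau=1$. Choose a general pair of points $Z_0\subset S$. Take $V=\mathrm{Sym}^2C$, mapped to $\Sigma^\circ$ by $Z\mapsto I_Z\oplus I_{Z_0}$, and put $W=W_V$.

Suppose that $q\in\bar Q$ maps to $I_Z\oplus I_{Z_0}$. By Lemma 9(a), $Z$ is a subscheme of $C\cap C'$, so it consists of two distinct points. By the same lemma, $q$ lies over $(Z,Z_0)\in B$. Conversely, each such $Z$ gives exactly one point of $D$.

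Near $I_Z\oplus I_{Z_0}$, identify $\Sigma^\circ$ with $S^{[2]}\times S^{[2]}$. Then $D$ is $\mathrm{Sym}^2C'\times S^{[2]}$ and $V$ is $\mathrm{Sym}^2C\times\{Z_0\}$, and these are transverse. The same applies to $\phi C$ and $\phi Z_0$. Hence (6) gives the formulas (5) again, and Lemma 3(c) concludes. $\Box$

**Proof of Proposition 5 for OG6.** Consider the abelian surfaces $T=C\times\hat E$ and $T'=C'\times\hat E'$ in $S\times\hat S$. The automorphism of $S\times\hat S$ induced by $\phi$ fixes $0\times\hat E$ pointwise, and it fixes every 2-torsion point. By (3),
$$T\cdot T'=9,\qquad\phi T\cdot T'=43 .$$

The divisor $D$ maps isomorphically onto a dense open subset of $T'/\pm1$. By Lemma 9(b), the image of $\bar Q\setminus Q$ meets $\Sigma$ in dimension at most 1. So (6) applies to a general translate $V=T+c$ and to $\phi V$. It gives
$$P\cdot W_V=9,\qquad P\cdot\phi_*W_V=43 .$$

Let $W$ be the class of the closure of $\rho^{-1}\big((T\setminus T[2])/\pm1\big)$. Let $c$ tend to $0$ along a curve. The limit of the cycles $W_{T+c}$ is supported on $\rho^{-1}(T/\pm1)$. The map $T\to T/\pm1$ has degree 2, and $\rho^{-1}(\Sigma^\circ)\to\Sigma^\circ$ is flat. Hence
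$$W_V=2W+\sum_{p\in T[2]}m_p[G_p]$$
for some integers $m_p$. Each $G_p$ is preserved by $\phi$, so
$$P\cdot\phi_*W-P\cdot W=\tfrac12(43-9)=17 .$$

It remains to account for $\tau$. The group $\phi T\cap T'$ has odd order, so $(S\times\hat S)[2]=(\phi T)[2]\oplus T'[2]$. The first summand preserves $\phi_*W$, and the second preserves $P$. Thus $P\cdot(\tau\phi)_*W=P\cdot\phi_*W$ for every $\tau\in\mathrm{Aut}_0(X_0)$. $\Box$

**Proof of Lemma 8.** The equality holds set-theoretically. It suffices to find, at each point of $D$, a function vanishing on $\Sigma$ that has a simple zero along the fibre of $Q\to B$.

Represent the point by $\mathcal F_0=I_1\oplus I_2$, where $\mathcal E=L_1\oplus L_2$, $R=Z_1\sqcup Z_2$ and $I_i=I_{Z_i}\otimes L_i$. Choose maps $\gamma_1:L_2\to L_1|_{Z_1}$ and $\gamma_2:L_1\to L_2|_{Z_2}$, each nonzero at exactly one point. Neither lifts to a global homomorphism between the line bundles. Indeed, such homomorphisms are constant for OG10, where $Z_i$ has two points, and they are zero for OG6. Put
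$$\mathcal F_{s,t}=\{(l_1,l_2)\ :\ l_1|_{Z_1}+s\,\gamma_1(l_2)=0,\quad l_2|_{Z_2}+t\,\gamma_2(l_1)=0\}.$$
The product $z=st$ is a local coordinate on the fibre of $Q\to B$.

Up to sign, the Kodaira–Spencer class of $\partial/\partial s$ is the image of $\gamma_1$ in $\mathrm{Ext}^1(I_2,I_1)$. It is nonzero because $\gamma_1$ does not lift to $\mathrm{Hom}(I_2,L_1)=\mathrm{Hom}(L_2,L_1)$. Likewise $\partial/\partial t$ gives a nonzero class in $\mathrm{Ext}^1(I_1,I_2)$. Choose linear forms $\lambda_1,\lambda_2$ on these two spaces taking the value 1 on these classes.

By Luna's slice theorem, the germ of $M$ at $\mathcal F_0$ embeds in $\mathrm{Ext}^1(\mathcal F_0,\mathcal F_0)/\!/\mathbb G_m$, and $\Sigma$ lies in the image of the fixed locus. The product $\lambda_1\lambda_2$ is an invariant function vanishing on $\Sigma$. On our family it equals $st$ up to terms of order at least 3. As a function of $z$, it therefore has a simple zero. $\Box$

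**Proof of Lemma 9.** Approach $q$ along a curve in $Q\setminus D$. After a finite base change, the corresponding stable sheaves have a semistable flat limit. This limit degenerates in turn to the polystable sheaf representing the image of $q$. We apply semicontinuity to both specializations.

A flat family of torsion-free sheaves $\mathcal F$ on $S$ has a two-term locally free resolution. So $\mathcal T=\mathcal Ext^1(\mathcal F,\mathcal O)$ commutes with base change, and its support is finite over the base. It follows that the zero-cycle of $\mathcal T$ on the special fibre contains the limit of the zero-cycles on the general fibres. Moreover, the length of $\mathcal T\otimes\mathcal O_{C'}$ cannot decrease under specialization.

On the general fibre $\mathcal T\cong\mathcal O_R$, while $\mathcal Ext^1(I_Z,\mathcal O_S)\cong\mathcal O_Z$ for $Z$ of length at most 2. This proves (a), and the equality $y=\pm x$ in (b). Finally, the condition $\mathrm{Hom}(\mathcal F,\alpha)\ne0$ persists under specialization, which forces $\beta=\alpha^{\pm1}$. $\Box$

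**Remark 10.** For the Kummer type, the hypothesis $n\ge2$ provides the plane $|\mathcal N|$. On a K3 surface the operator $t(f,2a)$ is trivial modulo 2 on the whole cohomology, so Proposition 5 has no analogue. This agrees with the existence of maximal real K3 surfaces.

**Remark 11.** The proof uses the lattice, the monodromy group and an explicit model of each deformation type. It does not decide whether a hyperkähler manifold of some yet unknown type can have a maximal real structure. Symplectic involutions, which [BFGK] also treat for the type $K3^{[n]}$, are not considered here.

**Note.** The loss of maximality was first observed for Hilbert squares in [KR]. The closest earlier work is [BFGK], from which I take the strategy of combining hyperkähler rotation with the action of monodromy on cohomology modulo 2. The rational curves of non-locally-free sheaves forming $Q$ go back to O'Grady [OG1], [OG2].
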